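# Valid Tests with More Than n/2 Covariates: Diagonal Correction and a Square-Root Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing one coefficient in a fixed-design linear model with $n$ observations and $p$ covariates. Known distribution-free tests with finite-sample validity have no power on generic designs once $p>n/2$. We remove this barrier. Our test has level $\alpha$ for every design and sample size when the errors are exchangeable, or symmetric with arbitrary heteroscedasticity. For any covariate matrix with $\limsup p/n<1$, a treatment with independent noise, and errors with slightly more than four moments, it has the limiting power of the least squares test with known variance. For validity under symmetry and power under sub-Gaussian errors, $n-p\gg\sqrt n\log n$ suffices. A simpler version is asymptotically exact when $n-p\gg\sqrt n$, without symmetry or any condition on leverages. When $n-p\ll\sqrt n$, no heteroscedasticity-robust test has this power on Gaussian designs.

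## 1 Introduction

Linear regression is the standard way to adjust a treatment effect for measured confounders. Designs with fixed effects or basis expansions often spend a large share of their degrees of freedom on this adjustment. The residuals then no longer approximate the errors, and classical tests can fail. One would like a test of the treatment coefficient with three properties:

- (A1) it has level $\alpha$ for every design and every sample size;
- (A2) its validity rests only on a symmetry of the errors, such as exchangeability or invariance under sign changes;
- (A3) in regular problems, it detects effects as small as the least squares test does.

Some restriction like (A2) is needed, because zero means alone permit no useful finite-sample test (Bahadur and Savage, 1956). On generic designs, all constructions known to us that satisfy (A1) and (A2) stop at $p=n/2$. To our knowledge, it has been open whether this is a limit of the problem or only of the methods.

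### 1.1 Results and contributions

We show that (A1)–(A3) are compatible far beyond $p=n/2$. We take the idea of a diagonal correction from the two-stage curvature identification (TSCI) method of Guo, Zheng and Bühlmann (2022) for invalid instruments. TSCI identifies an effect from the part of a nonlinear signal that lies outside the span of specified violation forms. It then corrects the resulting quadratic form for its diagonal.

Our diagonal correction is exact. It can also be read as projecting a violation out of the second moments, with heteroscedasticity as the violation. With $r$ residual degrees of freedom, the violation forms span at most $n$ of the $r(r+1)/2$ available dimensions. This suggests a threshold at $r\asymp\sqrt n$, which we confirm.

The paper makes three contributions.

1. We construct a test satisfying (A1) and (A2) that attains the known-variance power whenever $\limsup p/n<1$. The covariate matrix is arbitrary.
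2. Under heteroscedasticity, we reach $r\gg\sqrt n\log n$ with finite-sample validity and $r\gg\sqrt n$ with asymptotic validity.
3. We prove that this power is unattainable when $r\ll\sqrt n$. For $r\asymp n^a$ with $0<a<1/2$, the optimal detection rate becomes $\sqrt{\log n/r}$ in place of $1/\sqrt r$.

The constants in the finite-sample test are explicit but very large. That test settles what is possible and is not meant for routine use. The asymptotic version has no tuning parameter.

### 1.2 Comparison with existing literature

For exchangeable errors, the cyclic permutation test of Lei and Bickel (2021) needs $n/p$ to be about $1/\alpha$ or larger. The closest work is Wen, Wang and Wang (2025). Their residual permutation test is valid for $p<n/2$, and they obtain the optimal detection rate $n^{-a/(1+a)}$ for errors with $1+a$ moments. For $p\ge n/2$, their guarantee requires spherically invariant errors. The test of Guan (2024) has level $2\alpha$. It adjusts for the covariates and a permuted copy, which generically span $\mathbb R^n$ once $p>n/2$.

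For symmetric errors, one can estimate the coefficient in separate groups and flip the signs of the estimates (Canay, Romano and Shaikh, 2017). On generic designs, each group needs more than $p$ observations. For Gaussian heteroscedastic errors, Pötscher and Preinerstorfer (2025) study size-controlling critical values, and Hansen (2024) bounds the jackknife $t$-statistic by a Cauchy law. Our guarantee needs no Gaussianity, and our critical value tends to the normal one.

On the asymptotic side, Cattaneo, Jansson and Newey (2018) estimate the variance consistently when all leverages stay below $1/2$. Kline, Saggio and Sølvsten (2020) and Jochmans (2022) allow leverages bounded away from one, but restrict the size of the regression function. These conditions all force $r\asymp n$.

Our variance estimator is the minimum norm quadratic unbiased estimator of Rao (1970), computed with the null imposed. Dobriban and Su (2018) show that the underlying linear system is generically invertible when $r(r+1)/2\ge n$, so a square-root count already appears there. We need no invertibility, and our lower bound covers all tests. Zero-diagonal matrices that annihilate the covariates also appear in Chao, Swanson and Woutersen (2023).

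Two further ideas are borrowed. Adding a vanishing margin to obtain both finite-sample validity and efficiency follows Romano and Wolf (2000). Separating a few large coordinates from a spread remainder is standard in Littlewood–Offord theory (Rudelson and Vershynin, 2008).

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $\circ$ for the entrywise product, and $x_+=\max\{x,0\}$. For a matrix $A$, $A_i$ is its $i$-th column and $A^+$ its pseudoinverse. The standard normal distribution function is $\Phi$, and $z_a=\Phi^{-1}(1-a)$. Positive constants $c,C$ do not depend on $n$. We write $a_n\ll b_n$ if $a_n/b_n\to0$.

## 2 Many covariates: modeling and identification

### 2.1 Model with a general class of errors

We observe
$$Y=D\beta+V\pi+\epsilon,$$
where the treatment $D\in\mathbb R^n$ and the covariates $V\in\mathbb R^{n\times p}$ are fixed and $\pi$ is unrestricted. We test $\beta=\beta_0$ at a fixed level $\alpha\in(0,1)$ under either of two conditions.

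- **(Sym)** Changing the signs of any fixed set of coordinates leaves the law of $\epsilon$ unchanged.
- **(Exc)** The vector $\epsilon$ is exchangeable, and $V$ contains a constant column.

Neither condition requires moments. (Sym) covers independent symmetric errors whose laws depend arbitrarily on $i$, $D$ and $V$.

Let $M$ be the projection onto the orthogonal complement of the columns of $V$, and let $r=\operatorname{rank}M$. If $MD=0$, we never reject. Otherwise put
$$w=MD/\|MD\|,\qquad y=Y-D\beta_0,\qquad b=(\beta-\beta_0)\|MD\|.$$
Then $My=bw+M\epsilon$, and $w^\top y$ is the centered and rescaled least squares estimator. All our statistics depend on $y$ only through $My$, so $\pi$ plays no role.

### 2.2 Heteroscedasticity as a violation form

To see the idea, take independent centered errors with finite variances. Then
$$\mathbb E[Myy^\top M]=b^2ww^\top+\sum_{i=1}^n\operatorname{Var}(\epsilon_i)M_iM_i^\top .$$
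The last term lies in the known linear space
$$\mathcal Q=\operatorname{span}\{M_1M_1^\top,\dots,M_nM_n^\top\}.$$
This has the structure of the TSCI outcome model, with $ww^\top$ as the nonlinear signal and $\mathcal Q$ as the space of violation forms. The parameter $b^2$ is identified from second moments as soon as $ww^\top\notin\mathcal Q$. The individual variances need not be identified.

## 3 The diagonal-corrected test

### 3.1 First stage: projecting out the violation forms

Let $Q$ be the Frobenius projection of $ww^\top$ onto $\mathcal Q$, and let $\nu=\|Q\|_F$. Explicitly,
$$Q=M\operatorname{diag}\{(M\circ M)^+(w\circ w)\}M .$$
Orthogonality of $ww^\top-Q$ to each $M_iM_i^\top$ gives
$$Q=MQM,\qquad Q_{ii}=w_i^2,\qquad w^\top Qw=\nu^2. \tag{1}$$
Thus $ww^\top-Q$ annihilates $V$ and has zero diagonal. Its squared norm $1-\nu^2$ is the signal left after adjustment, the analogue of the generalized instrument strength in TSCI. Since $\operatorname{Tr}Q=1$ and $\operatorname{rank}Q\le r$,
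$$\max_iw_i^2\le\nu,\qquad r^{-1/2}\le\nu\le1. \tag{2}$$

The initial test $\varphi_{\rm init}$ rejects when
$$|w^\top y|>z_{\alpha/2}\,(y^\top Qy)_+^{1/2}.$$

### 3.2 Second stage: an observable margin

The initial test can fail in finite samples. A few errors may dominate, and large errors may cancel in the residuals. We therefore add a margin that protects against both events.

Fix an even integer $k\ge2$. For $S\subset\{1,\dots,n\}$, let $P_S$ project onto $\operatorname{span}\{M_i:i\in S\}$. Let $\mathcal U$ consist of the unit vectors in these spans for $|S|\le k$, together with the normalized nonzero columns of $Q$. Define
$$N(y)=\max_{u\in\mathcal U}|u^\top y|,\qquad \kappa=\max_{|S|\le k}\|P_Sw\|.$$
The function $N$ is a seminorm, and the definitions give
$$N(y)=N(My)\le\|My\|,\qquad \|Qy\|\le\nu N(y),\qquad w_i^2\le\kappa^2M_{ii},\qquad \kappa^2\ge1/r. \tag{3}$$
The last inequality follows by summing the previous one over $i$.

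**Algorithm 1 (the test $\varphi$).** The inputs are the data, $\beta_0$, $\alpha$, $k$ and $\delta\in(0,\alpha/2]$.

1. Compute $w$, $Q$, $\nu$, $\kappa$ and $N(y)$.
2. Compute
$$T_1(y)=z_{(\alpha-\delta)/2}(y^\top Qy)_+^{1/2}+k^2(\sqrt\nu+\kappa)N(y),\qquad T_2(y)=k^2\kappa\|My\|.$$
3. Reject if $|w^\top y|>\min\{T_1(y),T_2(y)\}$.

The threshold $T_1$ delivers the known-variance power. The threshold $T_2$ takes over when $r$ is small or the tails are heavy.

**Remark 1.** Computing $N$ and $\kappa$ involves a search over subsets, but replacing them by upper bounds preserves validity. If $M_{ii}>0$ and $|M_{ij}|\le(M_{ii}M_{jj})^{1/2}/(2k)$ for all $i\ne j$, Gershgorin's theorem gives $\|P_Sx\|^2\le2k\max_i(Mx)_i^2/M_{ii}$. The search is then unnecessary.

## 4 Theoretical justification

### 4.1 Finite-sample validity

**Theorem 1.** *Suppose that either (Sym) holds and $k\ge1600/\delta^2$, or (Exc) holds and $k\ge1600\,n/(r\delta^2)$. Then, for every $n$, $D$, $V$ and $\pi$, the test $\varphi$ rejects the true value of $\beta$ with probability at most $\alpha$.*

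With the larger value of $k$, the same test is valid under both conditions. Inverting it gives a confidence set.

**Remark 2.** The proof uses only that $w$ is a unit vector in the range of $M$ and that the error condition holds given $(w,V)$. For an endogenous treatment, $w$ may therefore be built from a first-stage prediction trained on independent data, with $V$ containing the violation forms of the instruments. This gives finite-sample confidence sets in the TSCI model when $V$ spans the violation exactly.

### 4.2 Power with arbitrary covariates

The following conditions are used only to study power. As in Wen, Wang and Wang (2025), we evaluate power for a treatment with its own noise, while validity holds for every realized treatment.

- **(R1)** $D=V\theta+\xi$, where $V$ is any deterministic matrix. The $\xi_i$ are independent, centered and uniformly sub-Gaussian, with variances at least $c$.
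- **(R2)** Given the design, the $\epsilon_i$ are independent and centered, with variances at least $c$. Either $\mathbb E|\epsilon_i|^q\le C$ for some $q\ge4$, and we set $L_n=n^{1/q}$, or they are uniformly sub-Gaussian, and we set $L_n=1$.

The first result shows that $\nu$ and $\kappa$ are small whatever the covariates are.

**Proposition 1.** *Under (R1) with $r\to\infty$, we have $\|MD\|^2\ge cr$ with probability tending to one, and*
$$\nu=O_P(\sqrt n/r),\qquad \kappa^2=O_P(k\log n/r).$$

Let $s_0^2=\sum_iw_i^2\operatorname{Var}(\epsilon_i)$. Our benchmark is the Gaussian power function of the least squares test that knows $s_0$,
$$\Psi(\beta)=\Phi(b/s_0-z_{\alpha/2})+\Phi(-b/s_0-z_{\alpha/2}).$$
For homoscedastic Gaussian errors with known variance, this is the power of the uniformly most powerful unbiased test. We say that a test has *oracle power* if $\sup_{\beta,\pi}|\mathbb P(\text{reject})-\Psi(\beta)|\to0$. Taking $\beta=\beta_0$ shows that this includes asymptotic size $\alpha$.

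**Theorem 2.** *Consider a sequence of fixed designs, and suppose that (R2) holds.*

*(a) If $\nu\to0$, then $\varphi_{\rm init}$ has oracle power.*

*(b) If $\delta\to0$, $k\to\infty$ and $k^5L_n^2(\nu+\kappa^2)\log n\to0$, then $\varphi$ has oracle power.*

Together, these results answer the question in Section 1. In the corollary, power is conditional on $D$ and the convergence is in probability.

**Corollary 1.** *Power is evaluated under (R1) and (R2).*

*(a) If $r\gg\sqrt n$, then $\varphi_{\rm init}$ has oracle power.*

*(b) If $r\gg\sqrt n\log n$, then $k$ and $\delta$ can be chosen so that $\varphi$ has level $\alpha$ under (Sym) for every $n$, and has oracle power under sub-Gaussian errors.*

*(c) If $\limsup p/n<1$, then $k$ and $\delta$ can be chosen so that $\varphi$ has level $\alpha$ under each of (Sym) and (Exc) for every $n$, and has oracle power whenever $q>4$.*

The next result covers smaller $r$ and heavier tails.

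**Theorem 3.** *Suppose that (R1) holds, $r\gg\log n$ and $k$ is bounded. Let $\epsilon$ be independent of $\xi$, with $\|M\epsilon\|=O_P(R_n)$. If $\rho_n\gg R_n\sqrt{\log n}/r$, then the power of $\varphi$ tends to one uniformly over $|\beta-\beta_0|\ge\rho_n$.*

Independent centered errors with bounded variances give $R_n=\sqrt r$, and hence the rate $\sqrt{\log n/r}$. If only $\mathbb E|\epsilon_i|^{1+a}\le C$ for some $a\in(0,1]$, we can take $R_n=n^{1/(1+a)}$. For $\limsup p/n<1$, the rate is then $n^{-a/(1+a)}\sqrt{\log n}$. This extends the rate of Wen, Wang and Wang (2025) past $p=n/2$, up to the logarithmic factor.

### 4.3 Necessity of the square-root threshold

For any test, let $\operatorname{Pow}(\beta)$ be its rejection probability under $\mathcal N(0,I)$ errors, minimized over $\pi$. Size and power below are conditional on the design.

**Theorem 4.** *Let $V$ and $\xi$ have independent standard normal entries, let $D=V\theta+\xi$, and suppose that $1\le r\ll\sqrt n$.*

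*(a) There is a constant $c_\alpha>0$ with the following property. Any test of size at most $\alpha+o_P(1)$ over independent centered Gaussian errors with variances in $[1/2,2]$ satisfies*
$$\sup_\beta\{\Psi(\beta)-\operatorname{Pow}(\beta)\}\ge c_\alpha-o_P(1).$$

*(b) Let $\rho_n\ll\sqrt{\log(n/r^2)/r}$. Any test of size at most $\alpha+o_P(1)$ over all independent centered Gaussian errors satisfies*
$$\inf_{|\beta-\beta_0|\ge\rho_n}\operatorname{Pow}(\beta)\le\alpha+o_P(1).$$

Part (a) shows that the order $\sqrt n$ in Corollary 1(a) is sharp. Part (b) matches Theorem 3 whenever $\log n\ll r\le n^a$ with $a<1/2$.

## 5 Conclusion and discussion

The barrier at $p=n/2$ is not intrinsic. Finite-sample validity under symmetry or exchangeability costs no limiting power relative to least squares at any ratio $p/n$ bounded below one. Under heteroscedasticity, a cost appears when the residual degrees of freedom fall below $\sqrt n$.

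Three questions remain. We have not determined whether finite-sample validity is compatible with oracle power for $r$ between $\sqrt n$ and $\sqrt n\log n$. Theorem 4 uses heteroscedastic errors, so it does not give the smallest admissible $r$ under exchangeability alone. Finally, a practical finite-sample procedure would need much smaller constants, since at $\alpha=0.05$ Theorem 1 asks for $k$ in the millions.

## A Proofs

We prove Theorem 1 in Section A.1, the power results in Sections A.2–A.4, and Theorem 4 in Section A.5. Throughout, $\zeta_1,\zeta_2,\dots$ are independent uniform signs and $\varpi$ is a uniform permutation of $\{1,\dots,n\}$. We use four published results.

**Lemma 1.**

*(a) (Kleitman, 1970; Bollobás, 1986, Chapter 4.) Let $N_0$ be a seminorm with $N_0(a_l)\ge\rho>0$ for $l\le j$. Then, for every $x$,*
$$\mathbb P\Big\{N_0\Big(x+\sum_{l\le j}\zeta_la_l\Big)<\rho\Big\}\le2^{-j}\binom j{\lfloor j/2\rfloor}\le(j+1)^{-1/2}.$$

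*(b) (Shevtsova, 2010.) If $\sum_ix_i^2=1$, the distribution function of $\sum_i\zeta_ix_i$ is uniformly within $\sum_i|x_i|^3$ of $\Phi$.*

*(c) (Chen and Fang, 2015.) Let $(x_{ij})$ have zero row and column sums, and let $\sum_ix_{i\varpi(i)}$ have variance one. Its distribution function is uniformly within $451\,n^{-1}\sum_{i,j}|x_{ij}|^3$ of $\Phi$.*

*(d) (Diaconis and Shahshahani, 1981.) The random transposition walk has spectral gap $2/n$. Hence, for every function $f$,*
$$\operatorname{Var}f(\varpi)\le\frac1{4n}\sum_{i,j=1}^n\mathbb E\{f(\varpi\circ(i\,j))-f(\varpi)\}^2 .$$

We also use that $\operatorname{Var}(x^\top Ax)\le C\|A\|_F^2$ when $x$ has independent centered entries with bounded fourth moments.

### A.1 Proof of Theorem 1

If $k\ge r$, some set of at most $k$ columns of $M$ spans its range. Then $\kappa=1$ and $N(y)=\|My\|\ge|w^\top y|$, so the test never rejects.

Assume $k<r$, and put $\eta=\delta/10$ and $z=z_{(\alpha-\delta)/2}$. Chebyshev's inequality gives $z\le(\alpha-\delta)^{-1/2}$, so
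$$\eta\le1/20,\qquad k\ge16/\eta^2\ge6400,\qquad z\le\eta^{-1/2}\le k^{1/4}/2. \tag{4}$$

Under the null, $My=M\epsilon$. By conditioning, it suffices to treat a fixed vector with independent uniform signs under (Sym), and a uniformly permuted fixed vector under (Exc). The following lemma, proved in Section B, separates $k$ extreme errors from a remainder whose scale the residuals reveal.

**Lemma 2.** *In both cases, $M\epsilon=M(h+t)$, where $h$ is supported on a possibly random set $S$ of size $k$. There are nonrandom $\sigma,s,\vartheta\ge0$ such that:*

*(i) $\mathbb E[(u^\top t)^2\mid S]\le\sigma^2$ for all $u\in\mathcal U$;*

*(ii) $\mathbb E(w^\top t)^2=\mathbb E\,t^\top Qt=s^2$ and $\operatorname{Var}(t^\top Qt)\le2\nu^2\sigma^4$;*

*(iii) if $s>0$, then $\sup_x|\mathbb P(w^\top t\le xs)-\Phi(x)|\le451\sqrt\nu\,\sigma/s$;*

*(iv) $\sigma\le2\sqrt k\,N(\epsilon)$ with probability at least $1-\eta$;*

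*(v) $s\le\kappa\vartheta$, and $\vartheta\le2\sqrt k\|M\epsilon\|+\|Mt\|+\sqrt{2/\eta}\,\sigma$ with probability at least $1-\eta$.*

By (i), $\mathbb E\|P_St\|^2\le k\sigma^2$ and $\mathbb E\|Qt\|^2\le\nu^2\sigma^2$. Together with (ii) and $s\le\kappa\vartheta$, Markov's inequality shows that each of the following fails with probability at most $\eta$:
$$\|P_St\|\le\sigma\sqrt{k/\eta},\quad \|Qt\|\le\frac{\nu\sigma}{\sqrt\eta},\quad s^2\le t^\top Qt+\sqrt{2/\eta}\,\nu\sigma^2,\quad |w^\top t|\le\frac{\kappa\vartheta}{\sqrt\eta}. \tag{5}$$

Next, the inequality
$$|w^\top t|\le zs+451\,\eta^{-3/2}\sqrt\nu\,\sigma \tag{6}$$
fails with probability at most $\alpha-\delta+2\eta$. This is trivial if $s=0$, and it follows from (iii) if $451\sqrt\nu\sigma\le\eta s$. In the remaining case, the last term in (6) exceeds $s/\sqrt\eta$, and Chebyshev's inequality applies.

Since $8\eta\le\delta$, the events in (iv), (v), (5) and (6) hold together with probability at least $1-\alpha$. We show that the test does not reject on their intersection.

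Write $N=N(\epsilon)$. Since $Mh=P_S\epsilon-P_St$, the bounds (3)–(5) and (iv) give
$$\|Mh\|\le2k^{5/4}N,\qquad |w^\top h|\le\kappa\|Mh\|,\qquad \|Q\epsilon\|+\|Qt\|\le2k^{3/4}\nu N. \tag{7}$$
Therefore
$$|\epsilon^\top Q\epsilon-t^\top Qt|=|(Mh)^\top(Q\epsilon+Qt)|\le4k^2\nu N^2.$$
Also $\sqrt{2/\eta}\,\nu\sigma^2\le k^2\nu N^2$, so (5) yields $s^2\le\epsilon^\top Q\epsilon+5k^2\nu N^2$. Inserting this in (6), and using (4) and (7), we obtain
$$|w^\top\epsilon|\le z(\epsilon^\top Q\epsilon)_+^{1/2}+115\,k^{5/4}\sqrt\nu\,N+2k^{5/4}\kappa N\le T_1(\epsilon),$$
because $k^{3/4}\ge115$.

For the second threshold, use $N\le\|M\epsilon\|$ and $\|Mt\|\le\|M\epsilon\|+\|Mh\|$ in (v). This gives
$$\vartheta\le(2\sqrt k+1+2k^{5/4}+\sqrt2\,k^{3/4})\|M\epsilon\|\le3k^{5/4}\|M\epsilon\|.$$
By (5) and (7),
$$|w^\top\epsilon|\le\big(\tfrac32k^{3/2}+2k^{5/4}\big)\kappa\|M\epsilon\|\le T_2(\epsilon).\qquad\square$$

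### A.2 Proof of Proposition 1

The variable $\|MD\|^2=\xi^\top M\xi$ has mean at least $cr$ and variance at most $Cr$. This proves the first claim.

Let $A^{(1)},\dots,A^{(d)}$ be an orthonormal basis of $\mathcal Q$. It depends only on $V$, and $d\le n$. With $\Omega=\operatorname{Cov}(\xi)$, Bessel's inequality gives
$$\mathbb E\big[\nu^2\|M\xi\|^4\big]=\sum_{l\le d}\mathbb E(\xi^\top A^{(l)}\xi)^2\le\|\Omega\|_F^2+Cd\le Cn.$$
Hence $\nu=O_P(\sqrt n/r)$.

The unit sphere of each span in the definition of $\kappa$ has a $1/2$-net of at most $5^k$ points. There is therefore a set $\mathcal U_0$ of unit vectors, depending only on $V$, such that
$$\log|\mathcal U_0|\le Ck\log n,\qquad \max_{|S|\le k}\|P_Sx\|\le2\max_{u\in\mathcal U_0}|u^\top x|\quad\text{for all }x. \tag{8}$$
The sub-Gaussian maximal inequality gives $\kappa\|M\xi\|=O_P(\sqrt{k\log n})$. $\square$

### A.3 Proofs of Theorem 2 and Corollary 1

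Under (R2), $c\le s_0^2\le C$. By (2) and Lyapunov's theorem, $w^\top\epsilon/s_0$ converges in law to $\mathcal N(0,1)$. By (1),
$$y^\top Qy=b^2\nu^2+2b\,w^\top Q\epsilon+\epsilon^\top Q\epsilon .$$
Here $w^\top Q\epsilon$ and $\epsilon^\top Q\epsilon$ have means $0$ and $s_0^2$, and both have variance $O(\nu^2)$. Thus, along any sequence $b=b_n$,
$$(y^\top Qy)_+^{1/2}=s_0+o_P(1+|b|). \tag{9}$$

Uniformity follows once we treat bounded sequences and sequences with $|b|\to\infty$. Recall that $w^\top y=b+w^\top\epsilon$. In the first case, Slutsky's lemma shows that the rejection probability is $\Psi(\beta)+o(1)$. In the second case, both tend to one. This proves (a).

For (b), add the normalized nonzero columns of $Q$ to $\mathcal U_0$ in (8). Then
$$\mathbb EN(\epsilon)\le CL_n\sqrt{k\log n}.$$
For sub-Gaussian errors, this is the maximal inequality. Otherwise, symmetrization and Hoeffding's inequality bound the left side by $C\sqrt{k\log n}\,\mathbb E\max_i|\epsilon_i|$, and $\mathbb E\max_i|\epsilon_i|\le Cn^{1/q}$.

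Since $N(y)\le|b|+N(\epsilon)$, the assumptions and (9) give $T_1(y)=z_{\alpha/2}s_0+o_P(1+|b|)$. Moreover, $r\to\infty$ by (2). Hence $\|My\|^2\ge\epsilon^\top(M-ww^\top)\epsilon\ge cr$ with probability tending to one, and on this event (3) gives $T_2(y)\ge ck^2\to\infty$. The two cases used for (a) now prove (b).

We turn to Corollary 1. By the subsequence criterion, it suffices that the design conditions of Theorem 2 hold in probability. Part (a) follows from Proposition 1. For the other parts, that proposition gives
$$k^5L_n^2(\nu+\kappa^2)\log n=O_P\big(k^6L_n^2\sqrt n\log n/r\big).$$
For (b), let an even $k\ge6400/\alpha^2$ diverge with $k^6\ll r/(\sqrt n\log n)$, and take $\delta=40/\sqrt k$. For (c), take an even $k\asymp\log n$ with $k\ge6400\,n/(r\alpha^2)$, and $\delta=40\sqrt{n/(rk)}$. In both cases, Theorems 1 and 2 apply. $\square$

### A.4 Proof of Theorem 3

The test rejects whenever
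$$(1-k^2\kappa)|b|>|w^\top\epsilon|+k^2\kappa\|M\epsilon\|.$$
By Proposition 1, $k^2\kappa=o_P(1)$, and $|b|\ge c\rho_n\sqrt r$ for all $|\beta-\beta_0|\ge\rho_n$ with probability tending to one. Given $\epsilon$, the variable $\xi^\top M\epsilon$ has second moment at most $C\|M\epsilon\|^2$, so $w^\top\epsilon=O_P(R_n/\sqrt r)$. The right side is therefore $O_P(R_n\sqrt{\log n/r})=o_P(\rho_n\sqrt r)$. $\square$

### A.5 Proof of Theorem 4

Take $\beta_0=0$ without loss of generality. We construct a heteroscedastic null that imitates a mixture of homoscedastic alternatives.

*Representation of the design.* The law of the pair $(\operatorname{range}M,w)$ is rotation invariant, and rotations act transitively on such pairs. On an extended probability space, we may therefore write
$$\operatorname{range}M=\operatorname{range}G,\qquad G=(g,H),\qquad w=P_H^\perp g/\ell,\qquad \ell=\|P_H^\perp g\|.$$
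Here $g\in\mathbb R^n$ and $H\in\mathbb R^{n\times(r-1)}$ have independent standard normal entries, and $P_H^\perp$ projects onto the orthogonal complement of the columns of $H$. Then $G^\top w=\ell e_1$, and $\ell^2/n\to1$ in probability.

*The two hypotheses.* Choose $m\le n$ with $r^2/m\to0$, and let $I$ index the $m$ largest $|g_i|$. Define
$$d_i=\frac12+\frac n{2m}\mathbf 1\{i\in I\},\qquad \Lambda=\operatorname{diag}(d_i).$$
Then $\sum_id_i=n$ and $d_i\le n/m$. Put
$$\omega=\frac{g^\top\Lambda g-\|g\|^2}{\ell^2}=\frac n{2\ell^2}\Big(\frac1m\sum_{i\in I}g_i^2-\frac1n\sum_{i=1}^ng_i^2\Big)\ge0 .$$
Under the null, let $\epsilon\sim\mathcal N(0,\Lambda)$. Under the alternative, let $\epsilon\sim\mathcal N(0,I_n)$ and independently draw $b=\beta\|MD\|\sim\mathcal N(0,\omega)$. Given the design and $G$, the vector $G^\top Y$ is centered Gaussian with respective covariances
$$\Sigma_0=G^\top\Lambda G,\qquad \Sigma_1=G^\top G+\omega\ell^2e_1e_1^\top .$$

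*Their distance.* Both matrices have first diagonal entry $a=g^\top\Lambda g$. Let $\Xi=\operatorname{diag}(a,n,\dots,n)$. Integrating over $H$ gives
$$\mathbb E\big[\|\Xi^{-1/2}\Sigma_0\Xi^{-1/2}-I_r\|_F^2\mid g\big]=\frac{2(r-1)\sum_id_i^2g_i^2}{an}+\frac{r(r-1)\sum_id_i^2}{n^2}\le\frac{3r^2}m.$$
Since $\|g\|^2\le a$, the same calculation for $\Sigma_1$ gives the bound $3r^2/n$. By Pinsker's inequality, the total variation distance between $\mathcal N(0,I_r+E)$ and $\mathcal N(0,I_r)$ is at most $C\|E\|_F$. The two laws of $G^\top Y$, and hence of $MY$, are thus at distance $o_P(1)$.

To cover tests that use all of $Y$, draw $V\pi\sim\mathcal N(0,\tau^2(I_n-M))$ independently under both hypotheses. As $\tau\to\infty$, the total variation distance between the laws of $Y$ and $MY+V\pi$ tends to zero under each. Consequently, any test whose size at $\Lambda$ is at most $\alpha+o_P(1)$ satisfies
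$$\mathbb E_{b\sim\mathcal N(0,\omega)}\operatorname{Pow}(b/\|MD\|)\le\alpha+o_P(1). \tag{10}$$

*Part (a).* Take $m=\lfloor n/2\rfloor$. Then $d_i\in[1/2,2]$, and the law of large numbers shows that $\omega$ converges in probability to a constant $\omega_0>0$. The average of $\Psi$ over the prior is $2\Phi(-z_{\alpha/2}/\sqrt{1+\omega})$. Subtracting (10) proves the claim with
$$c_\alpha=2\Phi(-z_{\alpha/2}/\sqrt{1+\omega_0})-\alpha>0.$$

*Part (b).* Take $m=\lceil r\sqrt n\rceil$, so that $m/n\to0$ and $r^2/m\to0$. The number of indices with $g_i^2>\log(n/m)$ is binomial, and its mean divided by $m$ diverges. It therefore exceeds $m$ with probability tending to one, which gives $\omega\ge c\log(n/r^2)$ with probability tending to one. Since $\|MD\|=O_P(\sqrt r)$, the prior probability of $|\beta|<\rho_n$ is $o_P(1)$. The claim follows from (10). $\square$

## B Proofs of extra lemmas

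### B.1 A small-ball bound

**Lemma 3.** *Let $N_0$ be a seminorm and $P$ an orthogonal projection with $\|Px\|\le N_0(x)$ for all $x$. Suppose that $N_0(a_i)\ge\|a_i\|$ for $i\le n$. Let $S$ index the $k$ largest $\|a_i\|$, and put $v^2=\sum_{i\notin S}\|Pa_i\|^2$. Then*
$$\mathbb P\Big\{N_0\Big(\sum_i\zeta_ia_i\Big)<\frac v{2\sqrt k}\Big\}\le\sqrt{12/k}.$$

*Proof.* Assume $v>0$. If $\|a_i\|^2\ge v^2/(2k)$ for all $i\in S$, condition on the signs outside $S$ and apply Lemma 1(a).

Otherwise, $\|Pa_i\|^2<v^2/(2k)$ for all $i\notin S$. Adding indices one at a time, we can form $k$ disjoint blocks in $S^c$, each with $\sum\|Pa_i\|^2\in[v^2/(2k),v^2/k)$. Let $W_l$ be the signed sum over block $l$. Expanding the fourth moment gives $\mathbb E\|PW_l\|^4\le3(\mathbb E\|PW_l\|^2)^2$. By the Paley–Zygmund inequality, $N_0(W_l)\ge v/(2\sqrt k)$ with probability at least $1/12$.

The number $K$ of such blocks therefore stochastically dominates a binomial variable with parameters $k$ and $1/12$, so $\mathbb E(K+1)^{-1}\le12/(k+1)$. Multiplying each $W_l$ by a fresh uniform sign does not change the law of the total sum. Conditioning on the original signs and applying Lemma 1(a) bounds the probability by $\mathbb E(K+1)^{-1/2}\le\sqrt{12/k}$. $\square$

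### B.2 Proof of Lemma 2 under (Sym)

The magnitudes $|\epsilon_i|$ are fixed. Put $a_i=|\epsilon_i|M_i$, and let $S$ index the $k$ largest $\|a_i\|$. Let $h$ and $t$ be the restrictions of $\epsilon$ to $S$ and $S^c$. Define
$$\sigma^2=\max_{u\in\mathcal U}\sum_iu_i^2t_i^2,\qquad s^2=\sum_iw_i^2t_i^2,\qquad \vartheta^2=\sum_iM_{ii}t_i^2.$$
Property (i) is immediate, and the means in (ii) follow from (1).

Since $\mathcal U$ contains the normalized columns of $Q$, we have $\sum_jQ_{ij}^2t_j^2\le\sigma^2\|Q_i\|^2$ for every $i$. Using this twice gives
$$\sum_{i,j}Q_{ij}^2t_i^2t_j^2\le\sigma^2\sum_it_i^2\|Q_i\|^2=\sigma^2\sum_j\sum_iQ_{ij}^2t_i^2\le\nu^2\sigma^4. \tag{11}$$
The variance of $t^\top Qt$ is twice the off-diagonal part of the left side, which proves (ii). The diagonal part gives $\max_i|w_it_i|\le\sqrt\nu\,\sigma$, so Lemma 1(b) proves (iii).

For (iv), apply Lemma 3 with $N_0=N$ and $P=uu^\top$, where $u$ attains the maximum defining $\sigma$. The conditions hold because $M_i/\|M_i\|\in\mathcal U$ whenever $M_i\ne0$, and $\sqrt{12/k}\le\eta$ by (4).

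For (v), the bound $s\le\kappa\vartheta$ follows from (3). Lemma 3 with the Euclidean norm and $P=I_n$ gives $\vartheta\le2\sqrt k\|M\epsilon\|$ with probability at least $1-\eta$. $\square$

### B.3 Proof of Lemma 2 under (Exc)

Here $\epsilon$ is a uniform arrangement of labeled values $x_1\le\dots\le x_n$. Put $j_0=k/2$, and let $S$ be the set of positions of the $j_0$ smallest and $j_0$ largest values. Let $\bar x$ be the mean of the other $n-k$ values, where $n-k\ge2$ because $k<r\le n-1$. Let $h$ and $t$ be the restrictions of $\epsilon-\bar x\mathbf 1$ to $S$ and $S^c$. Since $M\mathbf 1=0$, we have $M\epsilon=M(h+t)$. Define
$$\sigma=x_{n-j_0+1}-x_{j_0},\qquad s^2=\frac{\|t\|^2}{n-1},\qquad \vartheta^2=rs^2 .$$

*Moments.* The vector $t$ is a uniform arrangement of a fixed vector with sum zero, whose entries differ by at most $\sigma$. Hence $\|t\|^2\le(n-k)\sigma^2/4$, and
$$\mathbb E\,tt^\top=s^2(I_n-\mathbf 1\mathbf 1^\top/n),\qquad \mathbb E[tt^\top\mid S]\preceq\frac{\|t\|^2}{n-k-1}I_n\preceq\sigma^2I_n .$$
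This proves (i) and the means in (ii). It also gives $s\le\sigma$ and $\mathbb E\|Mt\|^2=\vartheta^2$.

Let $A$ be symmetric, and let $t'$ be $t$ with entries $i$ and $j$ exchanged. Then
$$t'^\top At'-t^\top At=(t_j-t_i)(A_i-A_j)^\top(t+t').$$
Since $t'$ has the same law as $t$, the second moment of this difference is at most $4\sigma^2s^2\|A_i-A_j\|^2$. Also $\sum_{i,j}\|A_i-A_j\|^2\le2n\|A\|_F^2$, so Lemma 1(d) gives
$$\operatorname{Var}(t^\top At)\le2\sigma^2s^2\|A\|_F^2. \tag{12}$$

Taking $A=Q$ proves (ii). Taking $A=M$ shows that $\vartheta^2\le\|Mt\|^2+\sqrt{2/\eta}\,\sigma\vartheta$ with probability at least $1-\eta$. On that event, $\vartheta\le\|Mt\|+\sqrt{2/\eta}\,\sigma$. Together with $\kappa^2\ge1/r$, this proves (v).

*Normal approximation.* Both $w$ and $t$ sum to zero, so Lemma 1(c) applies. By (2), its error bound is
$$\frac{451}{ns^3}\sum_i|w_i|^3\sum_j|t_j|^3\le\frac{451\sqrt\nu\,\sigma}s,$$
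which proves (iii).

*Small-ball bound.* Assume $\sigma>0$, since (iv) is trivial otherwise. For $l\le j_0$, let $I_l$ and $J_l$ be the positions of $x_l$ and $x_{n+1-l}$. These two values differ by at least $\sigma$. Call pair $l$ *good* if $\|M_{I_l}-M_{J_l}\|^2\ge r/n$. This squared norm is at most $2$ and has mean $2r/(n-1)$, so a pair is good with probability $\gamma\ge r/(2n)$.

The number $K$ of good pairs has mean
$$\mu=j_0\gamma\ge\frac{kr}{4n}\ge\frac4{\eta^2}.$$
Given the positions of one pair, another pair is good with probability at most
$$\frac{\gamma\,n(n-1)}{(n-2)(n-3)}\le\gamma(1+8/n).$$
Therefore $\operatorname{Var}K\le\mu+8\mu^2/n\le5\mu$, and $\mathbb P(K<\mu/2)\le20/\mu\le5\eta^2$.

Condition on the unordered pairs $\{I_l,J_l\}$ and on the positions of all other values. The orientations of the pairs are independent uniform signs. In $M\epsilon$, the sign of pair $l$ multiplies the vector $\tfrac12(x_{n+1-l}-x_l)(M_{I_l}-M_{J_l})$. This vector lies in the span of two columns of $M$, so its seminorm $N$ equals its Euclidean norm. For a good pair, this norm is at least $\sigma/(2\sqrt k)$, because $r/n\ge1/k$. Lemma 1(a) now gives
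$$\mathbb P\Big\{N(\epsilon)<\frac\sigma{2\sqrt k}\Big\}\le5\eta^2+(\mu/2)^{-1/2}\le5\eta^2+\frac\eta{\sqrt2}\le\eta .$$
This proves (iv). $\square$
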